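\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Prym varieties of triple coverings and the difference map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H40, 14H30}
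\keywords{Prym variety, triple covering, Prym map}

\begin{abstract}
We give a short proof of the theorem of Lange and Ortega which singles out the
non-cyclic \'etale coverings of genus-2 curves as the only triple coverings of
irrational curves with a principally polarized Prym variety of dimension $\geq 2$.
One further computation shows that this Prym variety is a Jacobian and, at the same
time, that the covering curve is hyperelliptic.
\end{abstract}

\maketitle

\section{Introduction}

Consider a covering $f: Y \ra X$ of connected smooth complex projective curves. Its
{\it Prym variety} is the abelian subvariety $P = P(f) := (\Ker \Nm_f)^0$ of $JY$.
One calls $P$ a {\it principally polarized Prym variety} when the canonical
polarization $\Theta$ of $JY$ satisfies $\Theta|_P \equiv mM$ for an integer $m$
and a principal polarization $M$. As in \cite{lo1}, we leave aside the case
$X = \PP^1$, where $P = JY$. Lange and Ortega \cite{lo1} found that, in degree 3,
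one obtains a principally polarized Prym variety of dimension $\geq 2$ precisely
from the non-cyclic \'etale coverings of curves of genus 2. These had been
overlooked in \cite[12.3.3]{bl}; the corrected list for all degrees is
\cite[Theorem 3.2.6]{lr}. They also proved that for such a covering $Y$ is
hyperelliptic, which had been shown earlier by Accola \cite{a}, that $P$ is the
Jacobian of an explicit smooth curve, and that the Prym map has degree 10. The
purpose of this note is to reach these results by a shorter route.\\

In \cite{lo1} the non-cyclic case of the classification is deduced from the
injectivity of $f^*: JX \ra JY$ and the theorem on the types of complementary
abelian subvarieties \cite[Corollary 12.1.5]{bl}, while the cyclic case is left to
\cite{bl}. We use only Poincar\'e duality, covering spaces and the Hurwitz formula.
In Section 2 we compute the discriminant group of the lattice of $P$. In Section 3
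the classification (Theorem \ref{main}) is read off, for cyclic and non-cyclic
coverings together, from the single equation
$$
n \cdot m^{\dim P} = 3^{g(X)},
$$
where $n$ is the index of $f_*H_1(Y,\ZZ)$ in $H_1(X,\ZZ)$. The device used in
Section 2 is standard for primitive sublattices of a unimodular lattice (see
\cite[\S 1]{n} for symmetric forms). It is the lattice counterpart of the arguments
of \cite{mu} and \cite[Section 12.1]{bl}.\\

The largest saving comes in Section 4, where we identify the principal polarization.
In \cite{lo1} one first constructs a Galois covering of $\PP^1$ with dihedral group
of order 12, and finds the genera of its quotients by theorems of Ries and Accola.
This shows that $Y$ is hyperelliptic, which is then used to decompose the
intersection of $P$ with a theta divisor and to study its components. None of these
steps is needed here. We take the curve $\Xi \subset P$ of differences $y-z$ of
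distinct points in a fibre of $f$. It is the image of a curve $Z$ of genus 7 whose
class in $P$ is $2M$ (Lemma \ref{class}). As curves of class $2M$ have arithmetic
genus 5, the map $Z \ra \Xi$ must have degree 2. This says both that $\Xi$ is a
theta divisor and that $Y$ is hyperelliptic (Theorem \ref{jac}). Lemma \ref{class}
is modelled on the classical fact that the Abel-Prym curve of an \'etale double
covering has twice the minimal class (see \cite{ma}).\\

In Section 5 we conclude that the Prym map has degree 10 (Theorem \ref{degree}).
The reconstruction of $f$ from two triples of points used there comes from
\cite[Section 5]{lo1}, and the count of Weierstrass points in Section 4.3 is also
from \cite{lo1}. For the extension to singular curves and the relation with spin
curves see \cite{lo2} and \cite{lo3}. No result of these three papers is assumed
below.

\section{The lattice of a Prym variety}

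Let $f: Y \ra X$ be a covering of degree $d$ of a curve of genus $g \geq 1$. The
intersection forms on
$$
\Lambda := H_1(Y,\ZZ) \quad \mbox{and} \quad H := H_1(X,\ZZ)
$$
are unimodular. The map $f_*: \Lambda \ra H$ and the pull-back of cycles
$f^*: H \ra \Lambda$, which we extend $\QQ$-linearly, satisfy
$$
f^*u \cdot \lambda = u \cdot f_*\lambda \quad \mbox{and} \quad f_*f^*u = du .
$$
Put
$$
K := \Ker f_*, \qquad I := \Ima f_*, \qquad n := [H:I].
$$
Under the identification $JY = \Lambda_{\RR}/\Lambda$, the polarization $\Theta$ is
given by the intersection form and $\Nm_f$ is induced by $f_*$. Hence
$P = K_{\RR}/K$, and the group of components of $\Ker \Nm_f$ is $H/I$.

For a lattice $L$ with a non-degenerate form, write
$L^{\vee} := \{ v \in L_{\QQ} \mid v \cdot L \subset \ZZ \}$ for the lattice of
linear forms on $L$. The form on $K$ is non-degenerate, since it defines the
polarization $\Theta|_P$. This polarization is $m$ times a principal one if and
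only if $K = mK^{\vee}$.

\begin{lem} \label{disc}
There is an isomorphism $K^{\vee}/K \simeq I/dI^{\vee}$. The order of this group is
$d^{2g}/n^2$.
\end{lem}

\begin{proof}
As $\Lambda/K \simeq I$ is free, the restriction of linear forms
$\Lambda = \Lambda^{\vee} \ra K^{\vee}$ is surjective. Its kernel consists of the
linear forms which factor through $f_*: \Lambda \ra I$, so it equals $f^*I^{\vee}$.
Therefore
$$
K^{\vee}/K \simeq \Lambda/(K + f^*I^{\vee}) \simeq I/f_*f^*I^{\vee} = I/dI^{\vee}.
$$
For the order, note that $[I^{\vee}:dI^{\vee}] = d^{2g}$ and
$[I^{\vee}:H] = [H:I] = n$.
\end{proof}

\section{Coverings of degree 3}

From now on $d = 3$. The map $f$ lifts to the \'etale Galois covering of $X$ with
group $H/I$. So $n$ divides 3, and if $n = 3$, then $f$ is cyclic and \'etale.
Conversely, a cyclic \'etale $f$ is defined by a surjection $H \ra \ZZ/3\ZZ$
vanishing on $I$. Thus
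\begin{equation} \label{index}
n = 3 \; \mbox{ if $f$ is cyclic and \'etale}, \qquad n = 1 \; \mbox{ otherwise}.
\end{equation}
If $r$ is the degree of the ramification divisor of $f$, then by the Hurwitz formula
\begin{equation} \label{hurwitz}
p := \dim P = 2g - 2 + \frac{r}{2}.
\end{equation}

\begin{thm} \label{main}
For a triple covering $f: Y \ra X$ of a curve of genus $g \geq 1$ the following are
equivalent:

\emph{(a)} $P$ is a principally polarized Prym variety of dimension $\geq 2$;

\emph{(b)} $g = 2$ and $f$ is \'etale and non-cyclic.\\
In this case $P$ is a surface and $\Theta|_P \equiv 3M$ with $M$ principal.
\end{thm}

\begin{proof}
Assume (a), say $K = mK^{\vee}$. Then $K^{\vee}/K$ has order $m^{2p}$, and Lemma
\ref{disc} gives
\begin{equation} \label{key}
n \, m^p = 3^g .
\end{equation}
If $m = 1$, then $g = 1$ and $f$ is \'etale by \eqref{index}, so $p = 0$, which is
excluded. Hence $m \geq 3$. Moreover $p \geq \max(2, 2g-2) \geq g$. So \eqref{key}
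forces $p = g$ and $n = 1$. Since $p \geq 2$, equation \eqref{hurwitz} now gives
$g = 2$ and $r = 0$, and $f$ is non-cyclic by \eqref{index}.

Assume (b). Then $p = 2$ and $I = I^{\vee} = H$, so that
$K^{\vee}/K \simeq (\ZZ/3\ZZ)^4$ by Lemma \ref{disc}. As $K^{\vee}$ has rank 4, this
means that $K = 3K^{\vee}$.
\end{proof}

\begin{rem}
For every non-cyclic triple covering, Lemma \ref{disc} gives
$K^{\vee}/K \simeq (\ZZ/3\ZZ)^{2g}$. So $\Theta|_P$ has type
$(1,\dots,1,3,\dots,3)$ with $g$ entries equal to 3, which is
\cite[Proposition 3.3]{lo1}. By \eqref{hurwitz}, $P$ is an elliptic curve exactly
when $g = 1$ and $r = 2$. This is the remaining case of \cite[Corollary 3.4]{lo1}.
\end{rem}

\section{The theta divisor of the Prym surface}

\subsection{The difference map}
In this section $f$ and $M$ are as in Theorem \ref{main}. In particular $Y$ has
genus 4 and $M^2 = 2$. The curve
$$
Z := \{ (y,z) \in Y \times Y \mid f(y) = f(z), \; y \neq z \}
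$$
is an \'etale covering of $X$ of degree 6. It is connected, because the monodromy
group of $f$ is $\cS_3$, which is transitive on ordered pairs of distinct sheets.
Hence $Z$ has genus 7. Since $n = 1$, the kernel of $\Nm_f$ is connected, and we
obtain a morphism
$$
\delta: Z \ra P, \qquad (y,z) \mapsto \cO_Y(y-z).
$$

\begin{lem} \label{class}
The cycle $\delta_*Z$ has cohomology class $2M$.
\end{lem}

\begin{proof}
Identify the holomorphic 1-forms on $JY$ with those on $Y$ by an Abel map, and put
$\langle \omega, \eta \rangle := \frac{i}{2} \int_Y \omega \wedge \bar{\eta}$.
Recall that $\Theta$ is represented by
$\frac{i}{2} \sum_j \omega_j \wedge \bar{\omega}_j$ for any orthonormal basis
$\omega_1, \dots, \omega_4$. Choose the basis so that $\omega_3$ and $\omega_4$ are
pulled back from $X$. These two forms vanish on $P$. As the trace is adjoint to the
pull-back, $\omega_1$ and $\omega_2$ span the space $V$ of forms of trace zero.
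Restriction identifies $V$ with $H^0(P,\Omega^1_P)$, and $3M$ is represented by
$\theta_1 + \theta_2$, where $\theta_j := \frac{i}{2} \omega_j \wedge \bar{\omega}_j$.
From $(3M)^2 = 18$ we get $\int_P \theta_1 \wedge \theta_2 = 9$. Evaluating on the
basis $\omega_1, \omega_2$, we find
\begin{equation} \label{intM}
\frac{i}{2} \int_P M \wedge \omega \wedge \bar{\eta}
= 3 \langle \omega, \eta \rangle \quad \mbox{for all} \; \omega, \eta \in V.
\end{equation}

Over a disc in $X$ with coordinate $t$, let $\omega, \eta \in V$ be given on the
$j$-th sheet of $Y$ by $a_j \, dt$ and $b_j \, dt$. Then $\delta^*\omega$ is given on
the sheet $(j,k)$ of $Z$ by $(a_j - a_k)\,dt$, and similarly for $\eta$. Since
$a_1 + a_2 + a_3 = 0$,
$$
\sum_{j \neq k} (a_j - a_k)(\bar{b}_j - \bar{b}_k) = 6 \sum_j a_j \bar{b}_j .
$$
Integration over $X$ yields
\begin{equation} \label{intZ}
\frac{i}{2} \int_Z \delta^*(\omega \wedge \bar{\eta}) = 6 \langle \omega, \eta \rangle .
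\end{equation}
By \eqref{intM} and \eqref{intZ}, the classes $\delta_*Z$ and $2M$ have the same
pairing with $H^{1,1}(P)$. Both are of type $(1,1)$, so they are equal.
\end{proof}

\subsection{The curve $\Xi$}
We need the classical description of principal polarizations on surfaces
(\cite{w}, see also \cite[Corollary 11.8.2]{bl}): {\it an irreducible curve defining
a principal polarization of an abelian surface is smooth of genus $2$, and the
polarized surface is its Jacobian.}

\begin{thm} \label{jac}
\emph{(a)} The image $\Xi := \delta(Z)$ is a smooth curve of genus $2$ defining the
polarization $M$, and $(P,M)$ is its Jacobian.

\emph{(b)} The curve $Y$ is hyperelliptic. If $\iota$ is its hyperelliptic
involution, then $\delta: Z \ra \Xi$ is a double covering with involution
$(y,z) \mapsto (\iota z, \iota y)$.
\end{thm}

\begin{proof}
By Lemma \ref{class}, $\Xi$ is an irreducible curve and $e\,\Xi \equiv 2M$, where $e$
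is the degree of $Z \ra \Xi$. So $e^2\,\Xi^2 = 8$, and $e$ is 1 or 2. If $e = 1$,
then $\Xi$ has geometric genus 7 and arithmetic genus $1 + \frac{1}{2}\Xi^2 = 5$,
which is impossible. Hence $e = 2$ and $\Xi \equiv M$. This proves (a).

Since $e = 2$, for a general $(y,z) \in Z$ there is a second point $(y',z') \in Z$
with
$$
y + z' \sim y' + z .
$$
These two divisors are distinct: as $y \neq z$, equality would give
$(y,z) = (y',z')$. So $Y$ is hyperelliptic and $(y',z') = (\iota z, \iota y)$. By
continuity, this formula describes the covering involution on all of $Z$.
\end{proof}

\subsection{The Weierstrass points} \label{weier}
By Theorem \ref{jac} (b), $\iota$ maps fibres of $f$ to fibres of $f$, so it descends
to $X$. The quotient of $X$ by the induced map is dominated by $Y/\iota = \PP^1$.
The induced map is therefore the hyperelliptic involution of $X$, and we get a
commutative diagram
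\begin{equation} \label{square}
\xymatrix@C=45pt{
Y \ar[r]^{\gamma_Y}_{2:1} \ar[d]_f & \PP^1 \ar[d]^{\varphi} \\
X \ar[r]^{\gamma_X}_{2:1} & \PP^1
}
\end{equation}
with $\deg \varphi = 3$. The ten fixed points of $\iota$ lie in the fibres over the
six Weierstrass points of $X$, and each of these fibres contains one or three of
them. So exactly two fibres, say $\{q_1,q_2,q_3\}$ and $\{q_4,q_5,q_6\}$, consist of
Weierstrass points. Their images
$$
A := \gamma_Y(\{q_1,q_2,q_3\}) \quad \mbox{and} \quad B := \gamma_Y(\{q_4,q_5,q_6\})
$$
are unramified fibres of $\varphi$. Over each of the other four branch points of
$\gamma_X$ the fibre of $\varphi$ has two points. By the Hurwitz formula, $\varphi$
has no further ramification.

\begin{prop} \label{equation}
The curve $\Xi$ is the double covering of $\PP^1$ branched over $A \cup B$. Its
Weierstrass points are the $\cO_Y(q_j - q_k)$ with $1 \leq j < k \leq 3$ or
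$4 \leq j < k \leq 6$.
\end{prop}

\begin{proof}
Let $s: Z \ra Y$ send $(y,z)$ to the third point of the fibre through $y$ and $z$.
The map $\gamma_Y \circ s$ has degree 4 and is invariant under
$(y,z) \mapsto (\iota z, \iota y)$. So it induces a double covering $\Xi \ra \PP^1$,
whose fibre over $\gamma_Y(s(y,z))$ is $\{ \pm \delta(y,z) \}$. The six line bundles
in the statement have order 2. Hence they are ramification points, lying over the
six points of $A \cup B$. There are no others, since $\Xi$ has genus 2.
\end{proof}

\begin{rem}
Translation by the hyperelliptic line bundle takes $\cO_Y(y-z)$ to
$\cO_Y(y + \iota z)$. It identifies $\Xi$ and its Weierstrass points with the curve
and the points of \cite[Theorem 4.17 and Proposition 4.18]{lo1}.
\end{rem}

\section{The fibres of the Prym map}

Let $\cR^{nc}_{2,3}$ be the moduli space of the coverings of Theorem \ref{main} (b),
and let $Pr: \cR^{nc}_{2,3} \ra \cA_2$ be the {\it Prym map} $f \mapsto (P,M)$ to the
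moduli space of principally polarized abelian surfaces.

Any two disjoint sets $A, B \subset \PP^1$ of three points are fibres of a map
$\varphi: \PP^1 \ra \PP^1$ of degree 3, which is unique up to an automorphism of the
target. We call the unordered pair $\{A,B\}$ {\it simple} if $\varphi$ has four
distinct ramification points. Section \ref{weier} attaches a simple pair to every
covering in $\cR^{nc}_{2,3}$.

\begin{prop} \label{pairs}
The assignment $f \mapsto \{A,B\}$ is a bijection from $\cR^{nc}_{2,3}$ to the set of
simple pairs modulo $\Aut(\PP^1)$.
\end{prop}

\begin{proof}
Let $\{A,B\}$ be simple. As $\deg \varphi = 3$, its four ramification points have
distinct images. Let $\gamma_X: X \ra \PP^1$ be the double covering branched over
these images and over $\varphi(A)$ and $\varphi(B)$. Let $Y$ be the normalized fibre
product of $\gamma_X$ and $\varphi$, which is connected because their degrees are
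coprime. By Section \ref{weier}, the projection $f: Y \ra X$ is the only covering
which can give rise to $\{A,B\}$.

It remains to see that it does. The map $f$ is \'etale, since $\varphi$ has
ramification indices at most 2 and $\gamma_X$ is branched over all branch points of
$\varphi$. So $Y$ is a hyperelliptic curve of genus 4. A group of order 3 cannot act
freely on its ten Weierstrass points, hence $f$ is non-cyclic. Finally, $\varphi$ is
unramified along $A \cup B$ and $\gamma_X$ is branched over $\varphi(A \cup B)$. So
the preimages of $A$ and $B$ in $Y$ are fibres of $f$ consisting of Weierstrass
points.
\end{proof}

\begin{thm} \label{degree}
Let $C$ be a smooth curve of genus $2$. The points of $Pr^{-1}(JC)$ correspond
bijectively to the $\Aut(C)$-orbits of simple partitions of the branch locus of
$C \ra \PP^1$ into two triples. In particular, all fibres of $Pr$ are finite, and
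$Pr$ is dominant of degree $10$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{jac}, Propositions \ref{equation} and
\ref{pairs}, and the Torelli theorem. Six points have ten partitions into two
triples. For each partition, simplicity is an open condition on the irreducible
variety of ordered sextuples of distinct points. This condition is not empty: take
two unramified fibres of
$$
\varphi_0(t) = \frac{t^3 + 2t}{2t^2 + 1},
$$
whose ramification points are the four distinct roots of $2t^4 - t^2 + 2$. So for a
general $C$ all ten partitions are simple. They lie in different orbits, because
$\Aut(C)$ is generated by the hyperelliptic involution for a general $C$.
\end{proof}

\begin{rem}
In \cite[Theorem 5.1]{lo1} the map $Pr$ is called finite onto its image. This has to
be understood as finiteness of the fibres, as above, because $Pr$ is not proper over
its image. Indeed, let $C$ be the curve $w^2 = t^6 - 1$. The fibres of $\varphi_0$
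over $\pm 1$ form a simple partition of its branch locus, so $JC$ lies in the image.
Now let simple pairs tend to the pair formed by the zeros and the poles of
$(t^3-1)/(t^3+1)$. Then $P$ tends to $JC$, while the branch points of $\gamma_X$ tend
to $0, \infty, 1, 1, -1, -1$. Thus $X$ leaves every compact subset of the moduli
space $\cM_2$.
\end{rem}

\end{document}
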